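\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Broadening the Planck levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Souza and Tsallis generalized Planck's law through the equation $dy/dE=-b_0y-b_1y^q$, and showed that its solution is a Beck--Cohen superstatistics with equidistant inverse temperatures. We obtain the distribution $f(\beta)$ for the case they left for future work, $dy/dE=-b_0y^r-b_1y^q$ with $1<r<q$, and show that it is governed by two sharp thresholds. It is a mixture of gamma distributions of a common rate if and only if $q>2r-1$. These are the Planck levels, now of finite width, and we give their degeneracies explicitly. It is a limit of sums of independent gamma variables if and only if $q\le 3r-2$. It is then unimodal, and the weight factorizes into nonextensive exponentials. The first result is extended in full, and the second in part, to any number of terms.
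\end{abstract}

A statistical weight can be specified by the entropy it extremizes, or by a differential equation that says how fast it decays with the energy. The second description is in the spirit of Planck's first derivation of the radiation law \cite{planck}. With $y(E)\equiv p(E)/p(0)$, the Boltzmann factor solves $y'=-\beta y$, and the $q$-exponential of nonextensive statistical mechanics \cite{tsallis} solves $y'=-\beta y^q$. Adding terms of this kind produces crossovers. We consider
\begin{equation}\label{ode}
\frac{dy}{dE}=-\phi(y),\qquad \phi(y)\equiv\sum_{j=0}^m b_j\,y^{q_j},\qquad y(0)=1,
\end{equation}
where $m\ge1$, $b_j>0$ and $1\le r\equiv q_0<q_1<\dots<q_m\equiv q$. The case $m=1$ was solved implicitly by Tsallis, Bemski and Mendes \cite{tbm}, and was later fitted to the flux of cosmic rays \cite{cosmic}.

A weight is a \emph{superstatistics} \cite{beckcohen} if $y(E)=\int_0^\infty d\beta\,f(\beta)e^{-\beta E}$ for some probability distribution $f$. The $q$-exponential corresponds to a gamma distribution \cite{wilk,beck},
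\begin{equation}\label{gamma}
G_{\nu,\lambda}(\beta)\equiv\frac{\lambda^\nu\beta^{\nu-1}e^{-\lambda\beta}}{\Gamma(\nu)},\qquad
\int_0^\infty d\beta\,G_{\nu,\lambda}(\beta)\,e^{-\beta E}=\Bigl(1+\frac E\lambda\Bigr)^{-\nu},
\end{equation}
with shape $\nu=1/(q-1)$ and rate $\lambda$. Souza and Tsallis \cite{st} treated $m=r=1$, which leads to Planck's law when $q=2$. They found that $f$ consists of Dirac deltas at $\beta=b_0[1+n(q-1)]$, with weights
\begin{equation}\label{st}
\Bigl(\frac{b_0}{b_0+b_1}\Bigr)^{\frac1{q-1}}d(n,q)\Bigl(\frac{b_1}{b_0+b_1}\Bigr)^n,\qquad
d(n,q)\equiv\frac{\Gamma\bigl(n+\frac1{q-1}\bigr)}{n!\,\Gamma\bigl(\frac1{q-1}\bigr)} .
\end{equation}
They read $d(n,q)$ as a degeneracy, and proposed the crossover between two nonextensive regimes as the next problem. General criteria for a weight to be a superstatistics have since been expressed through $-y'/y$, which Davis has shown to obey an autonomous equation \cite{farias,davis}. To our knowledge, however, $f$ has not been determined for Eq.~(\ref{ode}) with $r>1$, where $y$ is in general known only implicitly. We determine it here, and we decide when it can be assembled from gamma distributions, either by mixing or by addition.

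We first settle existence. Let us write
\[
a_j\equiv q_j-1,\qquad a\equiv r-1,\qquad \delta_j\equiv q_j-r,\qquad E_0\equiv\int_1^\infty\frac{dy}{\phi(y)} .
\]
The solution of Eq.~(\ref{ode}) is positive and real analytic for $E>-E_0$. It diverges at $-E_0$ and decreases to zero as $E\to\infty$. The translate $y(E-E_0)$ is the \emph{generalized Planck law}; for $m=r=1$ and $q=2$ it is proportional to $1/(e^{b_0E}-1)$. For every $s>0$ we have $-(y^s)'=s\sum_jb_jy^{s+a_j}$, which is again a positive combination of positive powers of $y$. By iteration, $y^s$ is completely monotone. Bernstein's theorem \cite{widder} then shows that $f$ exists and is infinitely divisible. This argument is familiar in the theory of exponential families \cite{barlev}, and we claim no novelty for it.

For two terms, our assumptions on signs and exponents exclude no decaying superstatistics. To see this we use \emph{Landau's theorem} \cite{widder}: the Laplace transform of a positive measure is singular at its abscissa of convergence, if that abscissa is finite. Let $r<q$ and $b_0,b_1\neq0$ be arbitrary real numbers. If $y$ stays positive and tends to zero, then $\phi>0$ on $(0,1]$ and $\int_0^1dy/\phi=\infty$, so that $b_0>0$ and $r\ge1$. If $b_1<0$, then $\phi$ has a zero at some $y>1$, and the solution is analytic and bounded on the whole real axis. A Laplace integral representing it would then converge and stay bounded as $E\to-\infty$. This would force $f=\delta(\beta)$ and $y\equiv1$, which is false.

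From now on $r>1$. We begin by asking what becomes of the levels (\ref{st}). Define
\begin{equation}\label{Lambda}
\Lambda(E)\equiv\frac{y^{-a}}{ab_0}-E,\qquad\text{so that}\qquad
\Lambda'=\sum_{j\ge1}\frac{b_j}{b_0}\,y^{\delta_j}>0,\qquad \Lambda(-E_0)=E_0 .
\end{equation}
Since $\Lambda'\to0$ as $E\to\infty$, we have
\begin{equation}\label{tail}
y\sim(ab_0E)^{-1/a},
\end{equation}
and $\Lambda'$ decays as $E^{-\delta_1/a}$. Hence $\Lambda$ is bounded above if and only if $\delta_1>a$, that is, $q_1>2r-1$.

Suppose that $f$ is a mixture of gamma distributions of some common rate $\ell>0$, so that $y=\int P(d\nu)(1+E/\ell)^{-\nu}$. By Eq.~(\ref{tail}), the product $(1+E/\ell)^{1/a}y$ tends to the finite limit $(ab_0\ell)^{-1/a}$. Therefore $P$ has no mass below $\nu=1/a$. The product is then nonincreasing, and so is never smaller than its limit. This inequality reads $\Lambda(E)\le\ell$. Thus $q_1>2r-1$ is necessary for such a mixture.

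Suppose conversely that $q_1>2r-1$, and put $\lambda\equiv\Lambda(\infty)$, which exceeds $E_0$. Introduce
\begin{equation}\label{xi}
\xi\equiv[ab_0(E+\lambda)]^{-1/a},\qquad x_j\equiv\frac{b_j}{b_0}\,\xi^{\delta_j}\quad(1\le j\le m).
\end{equation}
The function $\xi$ satisfies $\xi'=-b_0\xi^r$, and so is proportional to an $r$-exponential. The ansatz $y=\xi\,e^{\chi(x_1,\dots,x_m)}$ turns the differential equation into
\begin{equation}\label{chi}
\Bigl(\sum_{j\ge1}\delta_jx_j\frac{\partial}{\partial x_j}-a\Bigr)\chi=R(x,\chi)\equiv e^{a\chi}-1-a\chi+\sum_{j\ge1}x_je^{a_j\chi}.
\end{equation}
Write $\chi=\sum_{n\ne0}\chi_nx^n$, where $n=(n_1,\dots,n_m)$ is a multi-index, and let $[x^n]$ denote extraction of a coefficient. Then
\begin{equation}\label{rec}
(n\cdot\delta-a)\,\chi_n=[x^n]\,R(x,\chi),\qquad n\cdot\delta\equiv\sum_{j\ge1}n_j\delta_j .
\end{equation}
The right-hand side is a polynomial, with nonnegative coefficients, in the $\chi_k$ of lower total degree. Also $n\cdot\delta-a\ge\delta_1-a>0$. By induction, $0\le\chi_n\le\Xi_n$, where $\Xi=\sum_{n\ne0}\Xi_nx^n$ solves $(\delta_1-a)\Xi=R(x,\Xi)$. Since $R$ and $\partial R/\partial\chi$ vanish at the origin, the implicit function theorem shows that $\Xi$ converges near $x=0$. Hence $\chi$ converges there too.

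We have thus constructed, for large $E$, a positive solution $\xi e^\chi$ of the autonomous equation $y'=-\phi(y)$. It must equal $y(E+E_1)$ for some constant $E_1$, and so $(\xi e^\chi)^{-a}/(ab_0)-E\to\lambda+E_1$. This same quantity equals $(E+\lambda)e^{-a\chi}-E$, which tends to $\lambda$ because $\chi=O(E^{-\delta_1/a})=o(1/E)$. Hence $E_1=0$, and
\begin{equation}\label{planck}
y(E)=\xi\sum_n d_n\,x^n,\qquad d_n\equiv[x^n]\,e^{\chi}.
\end{equation}
All the $d_n$ are positive, because $\chi$ has nonnegative coefficients and its linear coefficients $1/(\delta_j-a)$ are positive. Equation (\ref{planck}) is therefore a Dirichlet series with positive coefficients in the variable $\ln(E+\lambda)$. Its sum $y$ is analytic for all $E>-E_0$, so by Landau's theorem it converges in this whole range. In particular it represents the generalized Planck law at every positive energy. Applying Eq.~(\ref{gamma}) to each term, we arrive at our first result.

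\emph{The distribution $f$ is a mixture of gamma distributions of a common rate if and only if $q_1>2r-1$. In that case}
\begin{equation}\label{mix}
f(\beta)=\sum_nP_n\,G_{\nu_n,\lambda}(\beta),\qquad
\nu_n\equiv\frac{1+n\cdot\delta}{r-1},\qquad
P_n\equiv d_n\,\xi\,x^n\big|_{E=0}>0 .
\end{equation}
There is one quantum number for each added term of $\phi$, and the degeneracies $d_n$ depend only on the indices $q_j$. The level $n$ has mean $\nu_n/\lambda$ and relative width $\nu_n^{-1/2}$.

For $m=1$ the degeneracies can be written down directly. Put $\delta\equiv q-r$, $\kappa\equiv(r-1)/(q-r)$ and $t\equiv(b_1/b_0)y^\delta$. For any noninteger $\kappa$, the function
\begin{equation}\label{h}
h(t)\equiv{}_2F_1(1,-\kappa;1-\kappa;-t)=\sum_{k\ge0}\frac{\kappa\,(-t)^k}{\kappa-k}\qquad(|t|<1)
\end{equation}
continues analytically to all $t>-1$ and satisfies $th'-\kappa h=-\kappa/(1+t)$. Hence $d[y^{-a}h(t)]/dy=-ab_0/\phi(y)$, which gives the hypergeometric solution of Ref.~\cite{tbm} in the form
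\begin{equation}\label{implicit}
ab_0(E+\lambda)=y^{-a}h(t),\qquad \lambda=\frac{h(b_1/b_0)}{ab_0}.
\end{equation}
For $\kappa<1$, that is $q>2r-1$, this $\lambda$ equals $\Lambda(\infty)$, because $y^{-a}(h-1)\to0$. For $\kappa>1$ we take Eq.~(\ref{implicit}) as the definition of $\lambda$. In both cases, for large $E$, Eq.~(\ref{xi}) gives $t=x_1h(t)^{1/\kappa}$ and $y/\xi=(t/x_1)^{1/\delta}$. Lagrange's inversion formula then yields Eq.~(\ref{planck}) for large $E$, with
\begin{equation}\label{dn}
d_n=\frac{[t^n]\,h(t)^{\nu_n}}{1+n\delta},\qquad
d_0=1,\quad d_1=\frac1{\delta-a},\quad d_2=\frac{2\delta(\delta+1)-a(a+1)}{2(2\delta-a)(\delta-a)^2},\ \dots
\end{equation}
The $|d_n|$ grow at most geometrically. Consequently the series
\begin{equation}\label{series}
f(\beta)=e^{-\lambda\beta}\sum_{n=0}^\infty d_n\Bigl(\frac{b_1}{b_0}\Bigr)^n\frac{\beta^{\nu_n-1}}{(ab_0)^{\nu_n}\,\Gamma(\nu_n)}
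\end{equation}
converges absolutely for all $\beta>0$, and for large $E$ its Laplace transform may be taken term by term. That transform is $y$. By uniqueness, \emph{Eq.~(\ref{series}) is the superstatistical density for every noninteger $\kappa$}. When $\kappa>1$ it contains negative terms.

Let us check the limit $r\to1$. For $\kappa<1$ we have $h=1+\kappa t^\kappa\int_0^tds\,s^{-\kappa}/(1+s)$, so that $h^{1/\kappa}\to1+t$. Therefore
\[
d_n\to\frac{[t^n]\,(1+t)^{n+1/(q-1)}}{1+n(q-1)}=d(n,q),\qquad
x_1\big|_{E=0}\to\frac{b_1}{b_0+b_1},\qquad ab_0\lambda\to1 .
\]
The levels shrink to the points $b_0[1+n(q-1)]$, and the $P_n$ become the weights (\ref{st}).

We now turn from mixing to addition. In Beck's dynamical picture \cite{beck}, the gamma distribution arises because $\beta$ is a sum of independent contributions of equal strength. If the strengths may differ, we are led to Thorin's \emph{generalized gamma convolutions} (GGC), which are the weak limits of sums of independent gamma variables. We need three standard facts \cite{bondesson,ssv}. First, the class is closed under weak limits. Second, $f$ is a GGC if and only if
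\begin{equation}\label{thorin}
g(E)\equiv-\frac{y'}{y}=c+\int\frac{U(ds)}{E+s}
\end{equation}
for some $c\ge0$ and some positive measure $U$ on $(0,\infty)$. Third, a nonnegative function on $(0,\infty)$ has such a representation, with a measure on $[0,\infty)$, if and only if it continues analytically to $\mathbb C\setminus(-\infty,0]$ with nonpositive imaginary part in the upper half-plane.

This criterion has been applied to other inverse functions, among them the principal branch of Lambert's function \cite{kalugin}. Closest to our problem is the work of Burridge \emph{et al.}\ \cite{burridge}, who obtained a GGC exponent from the inverse of $w-\ln(1+w)$. Our exponent $-\ln y$ is, up to constants, the logarithm of that inverse when $m=1$ and $q=2r-1$. Their proofs compose maps of the half-plane, whereas we shall construct the continuation from its level curves.

A necessary condition comes from high energies. Assume Eq.~(\ref{thorin}). Since $g=\sum_jb_jy^{a_j}\sim1/(aE)$, we have $c=0$, and $U$ has total mass $1/a$. Computing $-g'-ag^2$ once from Eq.~(\ref{ode}) and once from Eq.~(\ref{thorin}), we get
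\begin{equation}\label{var}
g\sum_{j\ge1}\delta_jb_jy^{a_j}=\frac a2\iint\frac{(s-s')^2\,U(ds)\,U(ds')}{(E+s)^2(E+s')^2}.
\end{equation}
The left-hand side is positive, and by Eq.~(\ref{tail}) it decays as $E^{-2-\delta_1/a}$. The right-hand side, multiplied by $E^4$, is nondecreasing for $E>0$. Hence $\delta_1\le2a$, that is, $q_1\le3r-2$.

We prove sufficiency in two cases:
\[
\text{(I)}\ \ m\ge1,\ \ a_m\le2a;\qquad\qquad\text{(II)}\ \ m=1,\ \ 2a<a_1<3a .
\]
Put $\psi\equiv-\ln y$, regard it as a complex variable $\psi=u+i\theta$ with $0\le\theta<\pi/a$, and define
\begin{equation}\label{LF}
\begin{gathered}
L(\psi)\equiv\sum_jb_je^{-a_j\psi},\qquad F(\psi)\equiv\int_{-\infty}^\psi\frac{d\psi'}{L(\psi')},\\
S(u,\theta)\equiv-\operatorname{Im}L=\sum_jb_je^{-a_ju}\sin a_j\theta .
\end{gathered}
\end{equation}
For real $\psi$ we have $g=L(\psi)$ and $E+E_0=F(\psi)$. It therefore suffices to invert $F$ on the upper half-plane with values in the region $S>0$. Uniformly in $\theta$, we have $1/L\sim e^{a_m\psi}/b_m$ as $u\to-\infty$, and $1/L\sim e^{a\psi}/b_0$ as $u\to+\infty$.

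Let us describe the region $S>0$. Let $J$ be the interval $(\pi/a_m,\pi/a)$ in case (I), and $(\pi/a_1,2\pi/a_1)$ in case (II). For $\theta\in(0,\pi/a)$ outside $J$, no sine in Eq.~(\ref{LF}) is negative, so $S>0$ for all $u$. We then set $u_*(\theta)=-\infty$. For $\theta\in J$, the sequence $\sin a_j\theta$ changes sign exactly once. By Descartes' rule for exponential sums, $S$ has a single zero $u_*(\theta)$, which is simple and hence smooth in $\theta$. In all cases, $S>0$ exactly when $u>u_*(\theta)$. On the lines $\theta=\pi/a_m$ and, in case (II), $\theta=2\pi/a_1$, we have $S>0$ everywhere. Hence $u_*\to-\infty$ as $\theta$ approaches these values.

The essential point is the sign of $\operatorname{Im}F$ at the left edge of this region. We claim that
\begin{equation}\label{B}
B(\theta)\equiv\lim_{u\downarrow u_*(\theta)}\operatorname{Im}F(u+i\theta)
\begin{cases}=0,&0<\theta\le\pi/a_m,\\ <0,&\pi/a_m<\theta<\pi/a,\end{cases}
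\end{equation}
where the value $-\infty$ is allowed. On the curve $u=u_*(\theta)$ the function $L$ is real, so wherever $L\ne0$ we have
\begin{equation}\label{dB}
\frac{dB}{d\theta}=\frac1{L(u_*+i\theta)} .
\end{equation}

In case (I), the angles $a_j\theta$ span an interval of length $\delta_m\theta<\pi$. Thus $L$ has no zero in the strip, $F$ is analytic there, and $F\to0$ uniformly as $u\to-\infty$. This gives the first line of Eq.~(\ref{B}), and also $B\to0$ as $\theta\downarrow\pi/a_m$. For $\theta\in J$, the interval of angles contains $\pi$. The number $L$ then lies in a sector of opening less than $\pi$ that contains the negative real axis, so it is negative whenever it is real. By Eq.~(\ref{dB}), $B$ decreases from zero, as claimed.

In case (II), where $1/2<\kappa<1$, the function $L$ has exactly one zero in the strip. It is $\psi_0=[\ln(b_1/b_0)+i\pi]/\delta$, and $\pi/\delta\in J$. The residue of $1/L$ there is
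\[
\frac{e^{a\psi_0}}{\delta b_0}=\varepsilon\,e^{i\pi\kappa},\qquad \varepsilon\equiv\frac{(b_1/b_0)^\kappa}{\delta b_0}>0 .
\]
We cut the strip along the horizontal half-line to the left of $\psi_0$, which does not meet the region $S>0$. The function $F$ is analytic in the cut strip. As $u\to-\infty$, it tends uniformly to $0$ below the cut, and above the cut it tends uniformly to
\begin{equation}\label{F1}
F_1=2\pi i\,\varepsilon\,e^{i\pi\kappa},\qquad \operatorname{Im}F_1=2\pi\varepsilon\cos\pi\kappa<0 .
\end{equation}
Hence $B=0$ for $\theta\le\pi/a_1$, and $B=\operatorname{Im}F_1<0$ for $\theta\ge2\pi/a_1$. For $\theta\in J$, eliminating $b_1$ by means of $S=0$ gives
\[
L(u_*+i\theta)=b_0e^{-au_*}\,\frac{\sin\delta\theta}{\sin a_1\theta},
\]
which is negative for $\theta<\pi/\delta$ and positive for $\theta>\pi/\delta$. By Eq.~(\ref{dB}), $B$ decreases from $0$ on the first part of $J$, and increases towards $\operatorname{Im}F_1$ on the second part. It is therefore negative on both. On the line $\theta=\pi/\delta$ itself, $\operatorname{Im}F\sim\varepsilon\sin(\pi\kappa)\ln(u-u_*)\to-\infty$. This completes the proof of Eq.~(\ref{B}).

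We can now invert $F$. Fix $\eta>0$. For each $\theta\in(0,\pi/a)$ and $u>u_*(\theta)$ we have $\partial_u\operatorname{Im}F=S/|L|^2>0$, and $\operatorname{Im}F\to+\infty$ as $u\to+\infty$. By Eq.~(\ref{B}), there is exactly one $u_\eta(\theta)>u_*(\theta)$ at which $\operatorname{Im}F=\eta$, and it depends smoothly on $\theta$. Along this level curve $dF$ is real and $d\psi=L\,dF$. Taking imaginary parts gives
\begin{equation}\label{level}
\frac{d\operatorname{Re}F}{d\theta}=-\frac1S<0 .
\end{equation}

At both ends of the level curve, $u_\eta\to+\infty$. For $\theta\to0$ this holds because $\operatorname{Im}F(u+i\theta)\to0$ at each fixed $u$. For $\theta\to\pi/a$ in case (I), we have $S(u,\pi/a)<0$ for every $u$, and so $u_*\to+\infty$, unless $m=1$ and $\delta=a$. It remains to treat $m=1$ with $\delta\ge a$. For large $u$,
\[
\operatorname{Im}F\Bigl(u+\frac{i\pi}a\Bigr)=\operatorname{Re}\int_0^{\pi/a}\frac{d\theta}{L}
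=\operatorname{Re}\int_0^{\pi/a}d\theta\,\Bigl[\frac{e^{a\psi}}{b_0}-\frac{b_1}{b_0^2}\,e^{(a-\delta)\psi}\bigl(1+o(1)\bigr)\Bigr].
\]
The first term contributes nothing. As $u\to\infty$, the second tends to zero if $\delta>a$, and to a negative number if $\delta=a$. Thus, for any sufficiently large fixed $u$, we have $\operatorname{Im}F(u+i\theta)<\eta$ when $\theta$ is close to $\pi/a$, and hence $u_\eta(\theta)>u$.

Since $F\sim e^{a\psi}/(ab_0)$ for large $u$, it follows that $\operatorname{Re}F$ runs monotonically from $+\infty$ to $-\infty$ along each level curve. Therefore $F$ maps the open set $\{S>0,\ \operatorname{Im}F>0\}$ one-to-one onto the upper half-plane. This set contains the strip $0<\theta\le\pi/a_m$, so the inverse $\psi(\zeta)$ is the analytic continuation of the real solution, with $\zeta=E+E_0$. On the upper half-plane, $\operatorname{Im}g=-S<0$. By reflection and the third fact above,
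\begin{equation}\label{V}
g=\int_{[0,\infty)}\frac{V(ds)}{\zeta+s}
\end{equation}
for a positive measure $V$ of total mass $1/a$. This is Eq.~(\ref{thorin}), with $U$ the translate of $V$ by $E_0$. The remaining value $q=3r-2$, for $m=1$, follows by letting $q$ increase to it, because $y$ depends continuously on $q$ and the class is closed. We have obtained our second result.

\emph{For $m=1$, the distribution $f$ is a generalized gamma convolution if and only if $q\le3r-2$, whatever the coefficients $b_0,b_1>0$. For arbitrary $m$, the condition $q_1\le3r-2$ is necessary and the condition $q\le2r-1$ is sufficient.}

Equation (\ref{F1}) suggests why the threshold lies where it does. As $r\to1$, the point $F_1$ tends to $2\pi i/[(q-1)b_0]$, which for $q=2$ is the first imaginary pole of Planck's function. As $r$ grows, this point rotates, and it leaves the upper half-plane exactly at $\kappa=1/2$, that is, at $q=3r-2$.

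The construction also identifies the individual gamma contributions in cases (I) and (II). For $\pi/a_m<\theta<\pi/a$, Eq.~(\ref{B}) gives a unique $\bar u(\theta)>u_*(\theta)$ at which $F$ is real. Put $s(\theta)\equiv-F(\bar u+i\theta)$. Integrating Eq.~(\ref{V}) gives $\operatorname{Im}\psi(\zeta)=\int\arg(\zeta+s)\,V(ds)$. We evaluate this at $\zeta=F(u_\eta+i\theta)$ and let $\eta\downarrow0$, so that $\zeta\to-s(\theta)$. This yields
\[
\pi V\bigl([0,s(\theta))\bigr)\le\theta\le\pi V\bigl([0,s(\theta)]\bigr).
\]
Moreover, $V(\{0\})=\lim_{\psi\to-\infty}FL=1/a_m$. Thus $V$ consists of this atom together with the image of $d\theta/\pi$ under $\theta\mapsto s(\theta)$. Integrating $g$, we find
\begin{equation}\label{product}
y(E)=\Bigl(1+\frac E{E_0}\Bigr)^{-\frac1{q-1}}
\exp\Biggl[-\frac1\pi\int_{\pi/(q-1)}^{\pi/(r-1)}d\theta\,\ln\Bigl(1+\frac E{E_0+s(\theta)}\Bigr)\Biggr].
\end{equation}
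The first factor is an exact $q$-exponential. The second describes a continuum of weaker independent contributions to $\beta$, whose total shape parameter changes the exponent from $1/(q-1)$ to $1/(r-1)$. Equation (\ref{product}) covers in particular the integer values of $\kappa$ that were excluded from Eq.~(\ref{series}).

Every GGC is self-decomposable \cite{bondesson}, and every self-decomposable distribution is unimodal \cite{yamazato}. Hence, for $m=1$ and $q\le3r-2$, \emph{the levels merge into a single peak for all values of the coefficients}. The cosmic-ray fit of Ref.~\cite{cosmic}, with $q\simeq1.225$ and $r\simeq1.185$, satisfies $q<2r-1$. Its distribution of inverse temperatures is therefore unimodal and is a GGC, but it is not a mixture of gamma distributions of a common rate.

In summary, we have extended the Souza--Tsallis expansion of Planck's law to crossovers between nonextensive regimes, and we have obtained the corresponding superstatistics. With two terms there are three regimes. For $q>3r-2$, the distribution $f$ is a mixture of broadened Planck levels but not a GGC. For $2r-1<q\le3r-2$ it is both. For $q\le2r-1$ it is a GGC but no longer such a mixture. With three or more terms, the level structure is still completely characterized by $q_1>2r-1$, but we have not decided the GGC property when $q>2r-1$ and $q_1\le3r-2$. Whether a particular microscopic dynamics realizes either structure is a further question, which we have not addressed.

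\section*{Acknowledgments}

The problem treated here is taken from the closing paragraph of Ref.~\cite{st}.

\end{document}
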